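\documentclass[11pt,tbtags]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\meas}{meas}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\title[A short proof of uniqueness of renormalized solutions]{A short proof of uniqueness of renormalized solutions to nonlinear parabolic problems with lower order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the three uniqueness theorems of Di Nardo, Feo and Guib\'e for parabolic problems with $L^1$ data and two lower order terms. All three follow from one inequality, obtained by applying the chain rule to an explicit function of the two solutions.
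\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
&\partial_t u-\dv a(x,t,u,\nabla u)\\
&\qquad+\dv K(x,t,u)+H(x,t,\nabla u)=f-\dv g &&\text{in }Q_T,\\
&u=0&&\text{on }\partial\Omega\times(0,T),\\
&u(\cdot,0)=u_0&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
Here $\Omega\subset\R^N$ is bounded and open, $N\ge2$, and $Q_T=\Omega\times(0,T)$. The principal part is a Leray--Lions operator with exponent $p>1$. The data $f$ and $u_0$ are merely integrable, and $g\in L^{p'}(Q_T)^N$.

There are two obstacles to uniqueness. The difference of two solutions is not an admissible test function, and the terms $K$ and $H$ have no sign and are not assumed small.

Renormalized solutions go back to DiPerna and Lions \cite{DL}. For parabolic equations with $L^1$ data, and with $H\equiv0$ and $K$ independent of $(x,t)$, their uniqueness was studied in \cite{BM,BMR,CW}. For the complete operator, Di Nardo, Feo and Guib\'e proved existence in \cite{DFG1} and uniqueness in \cite{DFG2}. The latter paper has three theorems: one for $H\equiv0$, and two for general $H$, in the ranges $p\ge2$ and $2-\frac1{N+1}<p<2$. Later uniqueness results for related equations include \cite{DO,LLX} and, for finite energy solutions, \cite{Feo}.

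Following \cite{BMR}, the proofs in \cite{DFG2} compare regularized truncations of two solutions $u$ and $v$. Removing the regularization leaves errors concentrated near the truncation level. A lemma based on the differentiation of monotone functions then selects levels at which these errors are small. When $H\not\equiv0$, one also needs Marcinkiewicz estimates for $u$ and $v$, a different one for $u-v$, and an interpolation argument if $p<2$. Truncations are also compared in \cite{PPP}, where the errors are treated as measures.

We prove all three theorems by a shorter route, which rests on two observations.

First, we apply the chain rule to
\[
\eta(u,v)=\frac1k\int_v^u h_n(y)\,T_k(y-v)\,dy,
\]
where $T_k$ is the truncation at height $k$ and $h_n$ is a cutoff with slope $1/n$. The two fluxes then carry the \emph{same} factor $h_n(u)$, so monotonicity applies directly. The errors tend to zero as $n\to\infty$, \emph{uniformly in $k$} (Lemma \ref{key}). No regularization has to be removed and no levels have to be selected. The case $H\equiv0$ follows by letting $k\to0$ first, and the general case by letting $n\to\infty$ first.

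Second, we estimate $u-v$ by applying to $|u|+|v|+|u-v|/M$, for a suitable number $M$, the same elementary lemma that estimates $u$ and $v$. This treats $p\ge2$ and $p<2$ together, without interpolation. It also reaches the endpoint exponents for $p<2$, which are excluded in \cite{DFG2}.

Several ingredients are borrowed. The test function $h_n(u)T_k(u-v)$ is classical for stationary problems. The function $\eta$ is modelled on the contraction functionals of the kinetic theory \cite{CP}, with a cutoff in the velocity variable as in \cite{FG}; see \cite{PV} for a kinetic approach to the existence of renormalized solutions. Lemma \ref{chain} is a two-variable form of a standard integration by parts formula \cite{BMP}, and Lemma \ref{BG} is the estimate of \cite{BG,B6}. Absorbing the lower order terms on a short time interval is the device of \cite{Porzio,DFG1,DFG2}. We prove all the lemmas, including the a priori bounds that \cite{DFG2} quotes from \cite{DFG1}. Beyond basic real analysis, we use only the three classical facts listed at the end of Section 2.

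Section 2 fixes the setting, Section 3 states the theorems, and Section 4 contains the proofs.

\section{Assumptions and Definitions}

The functions $a:Q_T\times\R\times\R^N\to\R^N$, $K:Q_T\times\R\to\R^N$ and $H:Q_T\times\R^N\to\R$ are Carath\'eodory functions. We omit their arguments $(x,t)$. Structural inequalities are understood to hold for a.e.\ $(x,t)$ and all values of the other variables. Throughout we assume
\begin{gather}
a(s,\xi)\cdot\xi\ge\alpha_0|\xi|^p,\qquad \alpha_0>0,\label{coer}\\
\big(a(s,\xi)-a(s,\bar\xi)\big)\cdot(\xi-\bar\xi)\ge0,\label{mon}\\
|a(s,\xi)|\le d_k+\beta_k|\xi|^{p-1}\quad\text{if }|s|\le k,\label{gra}\\
f\in L^1(Q_T),\qquad g\in L^{p'}(Q_T)^N,\qquad u_0\in L^1(\Omega),\label{data}
\end{gather}
where $d_k\in L^{p'}(Q_T)$ and $\beta_k>0$ for each $k>0$. The standing assumptions of \cite{DFG2} also include the growth conditions
\begin{align}
|K(s)|&\le c_0\,(|s|^\gamma+1),&\gamma&=\tfrac{(N+2)(p-1)}{N+p},& c_0&\in L^{\frac{N+p}{p-1}}(Q_T),\label{grK}\\
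|H(\xi)|&\le b_0\,(|\xi|^\delta+1),&\delta&=\tfrac{N(p-1)+p}{N+2},& b_0&\in L^{N+2,1}(Q_T).\label{grH}
\end{align}
We use \eqref{grK} when $H\equiv0$. For the general operator we need only the following consequence of \eqref{grK} and \eqref{grH}:
\begin{equation}\label{zero}
K(0)\in L^{p'}(Q_T)^N,\qquad H(0)\in L^1(Q_T).
\end{equation}

Let $T_k(s)=\max(-k,\min(k,s))$. If all the truncations of $u$ belong to $L^p(0,T;W^{1,p}_0(\Omega))$, then $\nabla u$ is defined a.e.\ by $\nabla T_k(u)=\chi_{\{|u|<k\}}\nabla u$. We collect the terms of the equation into a flux and a source,
\[
\Phi_u=a(u,\nabla u)-K(u)-g,\qquad F_u=f-H(\nabla u).
\]
With this notation the definition used in \cite{DFG2} reads as follows.

\begin{definition}
A function $u\in L^\infty(0,T;L^1(\Omega))$ is a renormalized solution of \eqref{P} if $T_k(u)\in L^p(0,T;W_0^{1,p}(\Omega))$ for all $k>0$,
\begin{equation}\label{energy}
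\lim_{n\to\infty}\frac1n\int_{\{|u|\le n\}}a(u,\nabla u)\cdot\nabla u=0,
\end{equation}
and every piecewise $C^1$ function $S\in W^{2,\infty}(\R)$ with compactly supported derivative satisfies $S(u)|_{t=0}=S(u_0)$ and
\begin{equation}\label{ren}
\partial_tS(u)=\dv\big(S'(u)\Phi_u\big)+S'(u)F_u-S''(u)\,\Phi_u\cdot\nabla u
\quad\text{in }\mathcal D'(Q_T).
\end{equation}
\end{definition}

By \eqref{coer} and \eqref{energy}, a renormalized solution satisfies
\begin{equation}\label{Tk}
\int_{Q_T}|\nabla T_k(u)|^p\le Ck\ \ (k\ge1),\qquad
\int_{Q_T}|\nabla T_k(u)|^p=o(k)\ \ (k\to\infty).
\end{equation}

We write $Q_t=\Omega\times(0,t)$ and denote by $\phi^*$ the decreasing rearrangement of $\phi$. The Lorentz spaces $L^{\mu,1}$ and $L^{\mu,\infty}$ are defined by the finiteness of
\[
\int_0^\infty\phi^*(y)\,y^{\frac1\mu-1}\,dy
\qquad\text{and}\qquad
\|\phi\|_{L^{\mu,\infty}}=\sup_{\ell>0}\,\ell\,\big(\meas\{|\phi|>\ell\}\big)^{1/\mu},
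\]
respectively. We use the following classical facts.

\begin{itemize}
\item \emph{Time continuity} \cite[Theorem 1.1]{Porretta}. If $U\in L^p(0,T;W^{1,p}_0(\Omega))$ and $\partial_tU\in L^{p'}(0,T;W^{-1,p'}(\Omega))+L^1(Q_T)$, then $U\in C([0,T];L^1(\Omega))$. This gives the initial condition its meaning.

\item \emph{The Gagliardo--Nirenberg inequality} \cite[Chapter I, Proposition 3.1]{DiB}. For $m>1$ and $z\in L^m(0,t;W_0^{1,m}(\Omega))\cap L^\infty(0,t;L^1(\Omega))$,
\begin{equation}\label{GN}
\int_{Q_t}|z|^{\frac{m(N+1)}N}\le C(N,m)\,\|z\|_{L^\infty(0,t;L^1(\Omega))}^{m/N}\int_{Q_t}|\nabla z|^m .
\end{equation}

\item \emph{H\"older's inequalities in Lorentz spaces} \cite{ON}. For $1<\mu<\infty$ and measurable $E\subset Q_T$,
\begin{equation}\label{hol}
\int_E|\phi\psi|\le\|\psi\|_{L^{\mu,\infty}(E)}\int_0^{\meas E}\phi^*(y)\,y^{\frac1{\mu'}-1}\,dy .
\end{equation}
Moreover, for $\sigma\ge0$ and $\frac1\lambda+\frac\sigma\mu\le\frac1\nu<1$,
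\begin{equation}\label{prod}
\phi\in L^{\lambda,1}(Q_T),\ \psi\in L^{\mu,\infty}(Q_T)\ \Longrightarrow\ \phi\,|\psi|^\sigma\in L^{\nu,1}(Q_T).
\end{equation}
\end{itemize}

\section{Statement of the results}

\subsection{First case: $H\equiv0$}

Suppose that for each $n$ there are $L_n\in L^{p'}(Q_T)$ and $\gamma_n>0$ such that, for $|s|,|\bar s|\le n$,
\begin{equation}\label{loclip}
\begin{aligned}
|a(s,\xi)-a(\bar s,\xi)|&\le\big(L_n+\gamma_n|\xi|^{p-1}\big)|s-\bar s|,\\
|K(s)-K(\bar s)|&\le L_n|s-\bar s|.
\end{aligned}
\end{equation}
The following is \cite[Theorem 3.1]{DFG2}.

\begin{theorem}\label{th1}
Let $p>1$ and $H\equiv0$. If \eqref{coer}--\eqref{grK} and \eqref{loclip} hold, then \eqref{P} has at most one renormalized solution.
\end{theorem}

\subsection{Second case: general operator}

Let $p>2-\frac1{N+1}$ and put
\[
q=p-\frac N{N+1},\qquad \bar q=\frac{N+1}N\,q,\qquad m=\min(p,2),\qquad\theta=m-\frac N{N+1},
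\]
so that $1<\theta\le q<p$. Suppose that $a$ does not depend on $s$ and that
\begin{gather}
\big(a(\xi)-a(\bar\xi)\big)\cdot(\xi-\bar\xi)\ge\beta\,(1+|\xi|+|\bar\xi|)^{m-2}|\xi-\bar\xi|^2,\label{smon}\\
|K(s)-K(\bar s)|\le c\,(1+|s|+|\bar s|)^\tau|s-\bar s|,\label{lipK}\\
|H(\xi)-H(\bar\xi)|\le b\,(1+|\xi|+|\bar\xi|)^\sigma|\xi-\bar\xi|,\label{lipH}
\end{gather}
where $\beta>0$, $\tau,\sigma\ge0$, $c\in L^{r,1}(Q_T)$, $b\in L^{\lambda,1}(Q_T)$ and
\begin{equation}\label{exp}
\frac1r+\frac\tau{\bar q}\le\frac1{\theta'},\qquad\frac1\lambda+\frac\sigma q\le\frac1{\theta'}.
\end{equation}

\begin{theorem}\label{th2}
Let $p>2-\frac1{N+1}$ and let $a$ be independent of $s$. If \eqref{coer}--\eqref{data}, \eqref{zero} and \eqref{smon}--\eqref{exp} hold, then \eqref{P} has at most one renormalized solution.
\end{theorem}

\begin{remark}
Theorem \ref{th2} contains both remaining theorems of \cite{DFG2}. Note that $q=\frac{N(p-1)+p}{N+1}$ and $\bar q=\frac{N(p-1)+p}N$.

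If $p\ge2$, then $\theta'=N+2$, and \eqref{exp} is exactly the condition on the exponents in \cite[Theorem 3.2]{DFG2}. That theorem assumes \eqref{smon} with the larger weight $(1+|\xi|+|\bar\xi|)^{p-2}$.

If $p<2$, then $\frac1{\theta'}=\frac{(p-1)(N+1)-N}{p(N+1)-N}$, and \cite[Theorem 3.3]{DFG2} assumes \eqref{exp} with strict inequalities. It assumes \eqref{smon} with the larger weight $(|\xi|+|\bar\xi|)^{p-2}$. The standing conditions \eqref{grK} and \eqref{grH} are not repeated in that statement, but they are used in its proof. Here they are replaced by \eqref{zero}.
\end{remark}

\section{Proof of the results}

We begin with the chain rule.

\begin{lemma}\label{chain}
For $i=1,2$, let $U_i\in L^\infty(Q_T)\cap L^p(0,T;W^{1,p}_0(\Omega))$ satisfy $\partial_tU_i=\dv P_i+R_i$, with $P_i\in L^{p'}(Q_T)^N$ and $R_i\in L^1(Q_T)$. Let $\eta\in C^1(\R^2)$ have a Lipschitz gradient that vanishes at the origin. Then $U=(U_1,U_2)$ satisfies, for $0<t<T$,
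\[
\int_\Omega\eta(U(t))-\int_\Omega\eta(U(0))
=\sum_{i=1}^2\int_{Q_t}\Big(R_i\,\partial_i\eta(U)-P_i\cdot\nabla\big[\partial_i\eta(U)\big]\Big).
\]
\end{lemma}

\begin{proof}
For $0<\epsilon<T-t$, let the superscript $\epsilon$ denote the average in time over $(\,\cdot\,,\cdot+\epsilon)$. Then $U_i^\epsilon$ is Lipschitz in time and $\partial_tU_i^\epsilon=\dv P_i^\epsilon+R_i^\epsilon$ in $Q_t$. Testing with $\partial_i\eta(U^\epsilon)$ and summing over $i$ gives the formula for $U^\epsilon,P^\epsilon,R^\epsilon$.

As $\epsilon\to0$, we have $P_i^\epsilon\to P_i$ in $L^{p'}$, $R_i^\epsilon\to R_i$ in $L^1$, and $U_i^\epsilon\to U_i$ in $C([0,t];L^1(\Omega))$. The functions $\partial_i\eta(U^\epsilon)$ converge to $\partial_i\eta(U)$ in $L^1$ and are bounded in $L^\infty(Q_t)$ and in $L^p(0,t;W_0^{1,p}(\Omega))$. So they converge weakly-$*$ in the former space and weakly in the latter, and every term passes to the limit.
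\end{proof}

The next lemma applies to renormalized solutions such that
\begin{equation}\label{adm}
\begin{gathered}
H(\nabla u)\in L^1(Q_T),\qquad K(T_n(u))\in L^{p'}(Q_T)^N\ \text{ for all }n,\\
\int_{\{|u|<n\}}|K(u)|\,|\nabla u|=o(n)\quad\text{as }n\to\infty.
\end{gathered}
\end{equation}
These properties will be checked in the first step of the proof of each theorem. We use the cutoff
\[
h_n(s)=\min\big(1,(2-|s|/n)^+\big).
\]

\begin{lemma}\label{key}
Assume \eqref{coer}--\eqref{data}, and let $u,v$ be renormalized solutions of \eqref{P} that satisfy \eqref{adm}. Put $w=u-v$ and $E_n=\{|u|\le n,\ |v|\le n\}$. There is a sequence $\varepsilon_n\to0$ such that, for a.e.\ $t\in(0,T)$, all integers $n\ge1$ and all $0<k\le n$,
\begin{multline}\label{main}
\int_\Omega\big[\chi_{E_n}(|w|-k)^+\big](t)
+\frac1k\int_{Q_t\cap\{|w|<k\}}h_n(u)\,(\Phi_u-\Phi_v)\cdot\nabla w\\
\le\int_{Q_t}|F_u-F_v|+\varepsilon_n .
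\end{multline}
\end{lemma}

\begin{proof}
Define
\[
\varepsilon_n=\frac1n\int_{\{|u|<3n\}}|\Phi_u\cdot\nabla u|
+\frac1n\int_{\{|v|<3n\}}|\Phi_v\cdot\nabla v|
+2\int_{Q_T\setminus E_n}|F_v|.
\]
Then $\varepsilon_n\to0$ by \eqref{energy} and \eqref{adm}, since $\int|g|\,|\nabla T_{3n}(u)|\le Cn^{1/p}$ by \eqref{Tk}, and likewise for $v$.

Write $h=h_n$ and let
\[
\eta(s_1,s_2)=\frac1k\int_{s_2}^{s_1}h(y)\,T_k(y-s_2)\,dy .
\]
This function is nonnegative and vanishes on the diagonal. It is at least $(|s_1-s_2|-k)^+$ when $|s_1|,|s_2|\le n$. Its derivatives are
\[
\partial_1\eta=\frac1k\,h(s_1)\,T_k(s_1-s_2),\qquad
\partial_2\eta=-\frac1k\int_{s_2}^{s_2+T_k(s_1-s_2)}h(y)\,dy .
\]
They are Lipschitz, bounded by $1$, and zero at the origin. Since $k\le n$, we have $\partial_i\eta=0$ for $|s_i|\ge3n$.

Let $S(s)=\int_0^sh_{3n}$. This function is nondecreasing and is the identity on $[-3n,3n]$. Hence $\eta$, $\partial_1\eta$ and $\partial_2\eta$ take the same values at $U=(S(u),S(v))$ as at $(u,v)$. Put
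\[
\varphi=\partial_1\eta(u,v),\qquad\psi=-\partial_2\eta(u,v).
\]
By \eqref{gra}, \eqref{ren} and \eqref{adm}, Lemma \ref{chain} applies to $U$, and $\eta(U(0))=0$. Both $\varphi$ and $\nabla\varphi$ vanish a.e.\ outside $\{|u|<3n\}$, and on this set $S'(u)=1$ and $S''(u)=0$. The same holds for $\psi$ and $v$. So $S$ disappears from the formula, which becomes
\begin{equation}\label{id}
\int_\Omega\eta(u,v)(t)+\int_{Q_t}\big(\Phi_u\cdot\nabla\varphi-\Phi_v\cdot\nabla\psi\big)
=\int_{Q_t}\big(F_u\varphi-F_v\psi\big).
\end{equation}
This holds for all $t$ outside a null set that can be chosen independently of $k$ and $n$.

We compute the gradients on each set $\{|u|<L,\ |v|<L\}$, where $u$ and $v$ agree with their truncations. Since $v+T_k(w)=u$ on $\{|w|<k\}$, we find, a.e.\ in $Q_T$,
\begin{align*}
k\nabla\varphi&=h(u)\chi_{\{|w|<k\}}\nabla w+h'(u)\,T_k(w)\,\nabla u,\\
k\nabla\psi&=h(u)\chi_{\{|w|<k\}}\nabla w+\big[h(v+T_k(w))-h(v)\big]\nabla v .
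\end{align*}
The common first term produces the second integral in \eqref{main}. The other two coefficients satisfy
\[
|h'(u)T_k(w)|\le\frac kn\,\chi_{\{|u|<3n\}},\qquad
|h(v+T_k(w))-h(v)|\le\frac kn\,\chi_{\{|v|<3n\}},
\]
so their contributions to \eqref{id} are bounded by the first two terms of $\varepsilon_n$. Finally, $\varphi=\psi=T_k(w)/k$ on $E_n$, whence
\[
F_u\varphi-F_v\psi=(F_u-F_v)\varphi+F_v(\varphi-\psi)\le|F_u-F_v|+2|F_v|\chi_{Q_T\setminus E_n}.
\]
Inserting these bounds in \eqref{id} gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $u,v$ be renormalized solutions and $w=u-v$.

\smallskip
{\slshape Step 1. Verification of \eqref{adm}.}
By \eqref{GN} and \eqref{Tk}, for $n\ge1$,
\[
\int_{Q_T}|T_n(u)|^{\frac{p(N+2)}N}\le n^{\frac pN}\int_{Q_T}|T_n(u)|^{\frac{p(N+1)}N}\le Cn^{\frac{N+p}N}.
\]
Since $\frac1{p'}=\frac{p-1}{N+p}+\frac{\gamma N}{p(N+2)}$, H\"older's inequality and \eqref{grK} give
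\[
\|K(T_n(u))\|_{L^{p'}}\le\|c_0\|_{L^{p'}}+\|c_0\|_{L^{\frac{N+p}{p-1}}}\|T_n(u)\|_{L^{\frac{p(N+2)}N}}^\gamma\le Cn^{1/p'}.
\]
As $\|\nabla T_n(u)\|_{L^p}=o(n^{1/p})$, this proves \eqref{adm} for $u$, and likewise for $v$.

\smallskip
{\slshape Step 2. Conclusion.}
The second integrand in \eqref{main} vanishes unless $|u|,|v|<3n$. On that set, adding and subtracting $a(u,\nabla v)$ and using \eqref{mon} and \eqref{loclip}, we get $(\Phi_u-\Phi_v)\cdot\nabla w\ge-|w|\Lambda_n$, where
\[
\Lambda_n=\big(2L_{3n}+\gamma_{3n}|\nabla T_{3n}(v)|^{p-1}\big)\,|\nabla T_{3n}(u)-\nabla T_{3n}(v)|\in L^1(Q_T).
\]
Since $F_u=F_v$, inequality \eqref{main} yields
\[
\int_\Omega\big[\chi_{E_n}(|w|-k)^+\big](t)\le\int_{\{0<|w|<k\}}\Lambda_n+\varepsilon_n .
\]
Letting $k\to0$ and then $n\to\infty$, we obtain $w(t)=0$ for a.e.\ $t$.
\end{proof}

For the general operator we need the Boccardo--Gallou\"et estimate, in the following form.

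\begin{lemma}\label{BG}
Let $\mu>1$, $0<t\le T$ and $A>0$. Let $\rho,Z\ge0$ be measurable on $Q_t$, with $\|\rho\|_{L^\infty(0,t;L^1(\Omega))}\le A$. Suppose that, for all $k\ge1$,
\[
T_k(\rho)\in L^\mu(0,t;W^{1,\mu}_0(\Omega)),\quad
|\nabla T_k(\rho)|\le Z\chi_{\{\rho<k\}},\quad
\int_{\{\rho<k\}}Z^\mu\le Ak .
\]
Then, with $\nu=\mu-\frac N{N+1}$,
\[
\|\rho\|_{L^{\nu(N+1)/N,\infty}(Q_t)}+\|Z\|_{L^{\nu,\infty}(Q_t)}\le C(N,\mu,A,\meas Q_T).
\]
\end{lemma}

\begin{proof}
Applying \eqref{GN} to $T_k(\rho)$ gives, for $k\ge1$,
\[
\meas\{\rho\ge k\}\le Ck^{1-\mu(N+1)/N}=Ck^{-\nu(N+1)/N}.
\]
For $\ell\ge1$, choose $k=\ell^{N/(N+1)}$. Then
\[
\meas\{Z>\ell\}\le\meas\{\rho\ge k\}+Ak\,\ell^{-\mu}\le C\ell^{-\nu}.
\]
For levels below $1$, both measures are at most $\meas Q_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $u,v$ be renormalized solutions. Put
\begin{gather*}
w=u-v,\qquad G=1+|\nabla u|+|\nabla v|,\\
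D=c\,(1+|u|+|v|)^\tau+b\,G^\sigma,\qquad M(t)=\int_{Q_t}D\,|\nabla w|.
\end{gather*}
Constants $C$ may depend on $u$ and $v$, but not on $t$ or $k$.

\smallskip
{\slshape Step 1. Verification of \eqref{adm}.}
By \eqref{Tk}, Lemma \ref{BG} applies with $\mu=p$ to $\rho=|u|$, $Z=|\nabla u|$, and likewise to $v$. Thus $u,v\in L^{\bar q,\infty}$ and $G\in L^{q,\infty}\subset L^{\theta,\infty}$. From \eqref{exp}, \eqref{prod} and \eqref{hol} we deduce
\[
D\in L^{\theta',1}(Q_T)\subset L^{p'}(Q_T),\qquad DG\in L^1(Q_T).
\]
In particular $M$ is finite, continuous and nondecreasing. By \eqref{lipK} and \eqref{lipH}, we have $|H(\nabla u)|\le|H(0)|+DG$ and $|K(u)|\le|K(0)|+D|u|$. With \eqref{zero}, this gives the first two properties in \eqref{adm}. Moreover
\[
\frac1n\int_{\{|u|<n\}}|K(u)|\,|\nabla u|
\le\frac1n\|K(0)\|_{L^{p'}}\|\nabla T_n(u)\|_{L^p}+\int_{Q_T}DG\,\frac{|T_n(u)|}n ,
\]
which tends to $0$ by \eqref{Tk} and dominated convergence. The same holds for $v$.

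\smallskip
{\slshape Step 2. Two bounds on $w$.}
By \eqref{smon}--\eqref{lipH},
\begin{gather*}
(\Phi_u-\Phi_v)\cdot\nabla w\ge\beta G^{m-2}|\nabla w|^2-c\,(1+|u|+|v|)^\tau|w|\,|\nabla w|,\\
|F_u-F_v|\le b\,G^\sigma|\nabla w|.
\end{gather*}
Insert these in \eqref{main} and let $n\to\infty$. By monotone convergence, for a.e.\ $t$ and all $k>0$,
\[
\int_\Omega(|w(t)|-k)^++\frac\beta k\int_{Q_t\cap\{|w|<k\}}G^{m-2}|\nabla w|^2\le M(t).
\]
Let $k\to0$ in the first term. Since $M$ is continuous and nondecreasing, we obtain, for every $t\in(0,T]$ and $k>0$,
\begin{equation}\label{two}
\|w\|_{L^\infty(0,t;L^1(\Omega))}\le M(t),\qquad
\beta\int_{Q_t\cap\{|w|<k\}}G^{m-2}|\nabla w|^2\le kM(t).
\end{equation}

\smallskip
{\slshape Step 3. A bound on $\nabla w$.}
Fix $t$ with $M(t)>0$, and define on $Q_t$
\[
z=\frac w{M(t)},\qquad\rho=|u|+|v|+|z|,\qquad Z=G+|\nabla z|.
\]
We check the hypotheses of Lemma \ref{BG} with $\mu=m$. By \eqref{two}, $\|\rho\|_{L^\infty(0,t;L^1(\Omega))}\le C$. The function $T_k(\rho)$ is unchanged if $u,v$ are replaced by $T_k(u),T_k(v)$ in the definitions of $z$ and $\rho$. Hence it belongs to $L^m(0,t;W_0^{1,m}(\Omega))$, and $|\nabla T_k(\rho)|\le Z\chi_{\{\rho<k\}}$.

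Since $m\le2$, distinguishing the cases $|\nabla z|\le G$ and $|\nabla z|>G$ gives
\[
|\nabla z|^m\le G^m+G^{m-2}|\nabla z|^2 .
\]
Also $G^m\le G^p$, and $|u|,|v|,|z|<k$ on $\{\rho<k\}$. So \eqref{Tk}, together with \eqref{two} at the level $kM(t)$, gives for $k\ge1$
\[
\int_{\{\rho<k\}}Z^m\le C\int_{\{|u|<k,\,|v|<k\}}G^p+C\int_{Q_t\cap\{|z|<k\}}G^{m-2}|\nabla z|^2\le Ck .
\]
Lemma \ref{BG} now bounds $Z$ in $L^{\theta,\infty}(Q_t)$ independently of $t$. Therefore
\begin{equation}\label{grad}
\|\nabla w\|_{L^{\theta,\infty}(Q_t)}\le CM(t).
\end{equation}

\smallskip
{\slshape Step 4. Conclusion.}
Suppose that $M(T)>0$, and let $t_0<T$ be the largest zero of $M$. For $t_0<t\le T$, \eqref{hol} and \eqref{grad} give
\[
0<M(t)=\int_{\Omega\times(t_0,t)}D\,|\nabla w|
\le CM(t)\int_0^{(t-t_0)\meas\Omega}D^*(y)\,y^{\frac1{\theta'}-1}\,dy .
\]
The last integral tends to $0$ as $t\downarrow t_0$, because $D\in L^{\theta',1}(Q_T)$. This is a contradiction. Hence $M(T)=0$, and $u=v$ a.e.\ in $Q_T$ by \eqref{two}.
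\end{proof}

\end{document}
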